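\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,euscript,mathrsfs}
\usepackage[a4paper,hmargin=29mm,vmargin=27mm]{geometry}
\usepackage{enumitem,xcolor}
\usepackage[colorlinks=true,allcolors=blue!45!black]{hyperref}
\usepackage[nameinlink,noabbrev]{cleveref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\EuScript C}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\D}{\mathrm D}
\newcommand{\R}{\mathcal R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Alg}{\mathsf{Alg}}
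\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\catG}{\operatorname{cat}^{\Q}_G}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\title[Ganea's conjecture for rational $G$-spaces]{Ganea's conjecture and the product formula\protect\\for rational $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
We prove the rational Ganea conjecture for actions of an arbitrary compact Lie group with simply connected fixed-point spaces of finite rational type. The main step is an equivariant version of Hess's theorem: rational equivariant Lusternik--Schnirelmann category equals its module approximation. We also show that, for every nontrivial finite group, Ganea's equality fails for suitable linear actions on the sphere, and that the rational product formula fails already for a square. For finite groups, the categories of the powers of a $G$-space are determined, up to a bounded error, by its fixed-point spaces.
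\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
The \emph{Lusternik--Schnirelmann category} $\cat(X)$ of a connected space is the least $n$ for which $X$ is covered by $n+1$ open sets, each contractible in $X$. It is subadditive on products. Ganea asked whether
\begin{equation}\label{eq:ganea}
 \cat(X\times S^m)=\cat(X)+1
\end{equation}
always holds \cite{Ganea71}. Iwase showed that it does not \cite{Iwase98}.

For simply connected rational spaces of finite type the answer is positive. Let $A$ be the minimal Sullivan model of $X$, with augmentation ideal $I$. F\'elix and Halperin proved that $\cat(X)\leq n$ exactly when
\begin{equation}\label{eq:quotient}
 A\longrightarrow A/I^{n+1}
\end{equation}
has a homotopy retraction as a map of differential graded-commutative algebras (DGCAs) \cite{FH82}. Asking only for a retraction of $A$-modules gives the \emph{module category} of Halperin and Lemaire \cite{HL88}. Jessup established \eqref{eq:ganea} for module category \cite{Jessup90}, and Hess proved that the two invariants agree \cite{Hess91}. F\'elix, Halperin and Lemaire then obtained the rational product formula \cite{FHL98}
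\begin{equation}\label{eq:product}
 \cat(X\times Y)=\cat(X)+\cat(Y).
\end{equation}

For a compact Lie group $G$, the \emph{equivariant category} $\cat_G(X)$ of Fadell and Marzantowicz is defined using invariant open sets that deform equivariantly into single orbits \cite{Fadell85,Marzantowicz89}. It bounds the number of critical orbits of an invariant function from below. Colman and Grant expressed it as an equivariant sectional category \cite{CG12}, and a version for diagrams of spaces is studied in \cite{Carcacia26}. Call a pointed $G$-CW complex \emph{admissible} if $X^H$ is simply connected and of finite rational type for every closed subgroup $H$. Such a space has an equivariant rationalization $X_{\Q}$, and we put
\[
 \catG(X)=\cat_G(X_{\Q}),\qquad c(X)=\sup_H\cat(X^H_{\Q}).
\]
This paper decides the equivariant forms of Hess's theorem, of \eqref{eq:ganea}, and of \eqref{eq:product} for $\catG$. Ganea's question itself concerns spaces without symmetry, and we know of no earlier treatment of these three statements for a nontrivial group.

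They cannot be decided one fixed-point space at a time. One has $\catG(X)\geq c(X)$, but the difference is unbounded already for $G=C_2\times C_2$ (\cref{ex:gap}). Moreover, the proof of Hess's theorem is an induction over the generators of a minimal Sullivan model. The equivariant models of Triantafillou and Scull \cite{Triantafillou82,Scull02} generally have a nonzero linear differential, and the choices made for different subgroups must be compatible up to all higher homotopies.

Our main result is that \emph{a module retraction of \eqref{eq:quotient} over the orbit category yields an equivariant section of the Ganea fibration} (\cref{thm:hess}). The proof has two steps. First, the projection onto the complement of $A$ is a derivation of $A/I^{n+1}$ in the derived sense (\cref{prop:derivation}). Second, this derivation has positive integer eigenvalues on the homotopy groups of the fibre, so its derived zero locus maps to the base by an equivalence (\cref{lem:zero-locus}). The zero locus is defined for the whole diagram at once, while being an equivalence can be checked at each subgroup separately. Eigenvalue arguments of this kind go back to Sullivan \cite{Sullivan77}; for diagrams, one is used by Golub to annihilate Postnikov invariants \cite[Section~7]{Golub26}. We do not use Hess's theorem, so the trivial group is included.

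It follows that, for every compact Lie group $G$, every admissible $X$, and every admissible $Y$ with trivial action,
\[
 \catG(X\times Y)=\catG(X)+\cat(Y_{\Q})
\]
(\cref{thm:ganea}). For $Y=S^m$, $m\geq2$, this is the equivariant rational Ganea conjecture.

\emph{When the group acts on both factors, the classical formulas are false.} For every nontrivial finite group there are an admissible $X$ and a representation sphere $S^V$ with
\[
 \catG(X)=2,\qquad\catG(X\times X)=3,\qquad\catG(X\times S^V)=2
\]
(\cref{prop:hopf,thm:linear-sphere}). The defect in the product formula is systematic. If $G$ is finite and its subgroup chains have length at most $\ell$, then \cref{thm:powers} gives
\[
 k\,c(X)\leq\catG(X^k)\leq k\,c(X)+\ell(\ell+1)\bigl(c(X)+1\bigr)
 \qquad(k\geq1).
\]
Thus $\catG$ is additive on the powers of $X$ exactly when it equals $c(X)$.

Products carry the diagonal action. Simple connectivity of all fixed-point spaces is assumed throughout, so we make no claim about free actions or about the factor $S^1$. The counterexamples have finite rational type at each subgroup, but they are not claimed to be finite $G$-complexes.

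\section{The category of a diagram}\label{sec:category}
\subsection{Conventions and cochains}
We use the language of $\infty$-categories \cite{LurieHA}. Let $\D$ be the derived $\infty$-category of $\Q$. The shift $K[1]$ lowers cohomological degrees by one. Fix a small $\infty$-category $\C$ \emph{with a terminal object}, and give $\D^{\C}=\Fun(\C,\D)$ the objectwise tensor product, with unit $\Q$. Algebras are commutative. Relative tensor products, symmetric algebras and cotangent complexes are derived, and all of them are computed objectwise. A map of modules is \emph{null} if it is zero in the homotopy category. This is stronger than being \emph{objectwise null}, that is, null after evaluation at every object of $\C$.

A \emph{rational diagram} is a functor $\X$ from $\C^{\op}$ to pointed spaces whose values are simply connected rational spaces of finite type. Its cochains form an augmented algebra $A=C^*(\X;\Q)$ in $\D^{\C}$, with augmentation ideal $I$. The cochain functor is fully faithful on simply connected rational spaces of finite type \cite{Sullivan77,BG76}, and hence on diagrams of such spaces.

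Let $\Alg$ be the ordinary category of cofibrant augmented DGCAs, in the projective model structure on unbounded DGCAs, whose cohomology is nonnegatively graded, simply connected and of finite type. In characteristic zero, inverting its quasi-isomorphisms gives the $\infty$-category of augmented algebras in $\D$ with such cohomology. A strictly natural construction on $\Alg$ that preserves quasi-isomorphisms can therefore be applied to the cochains of any rational diagram. We use this without further comment.

\subsection{Ganea diagrams}
Let $G_n\X\to\X$ be the homotopy pullback of the fat wedge in $\X^{n+1}$ along the diagonal. Equivalently, it is the $(n+1)$-fold fibrewise join of the path fibration; see \cite[Chapter~1]{CLOT03}.

\begin{definition}\label{def:cat}
The \emph{category} $\cat(\X)$ is the least $n$ for which $G_n\X\to\X$ has a section in the $\infty$-category of $\C^{\op}$-diagrams of spaces. It is $\infty$ if there is no such $n$.
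\end{definition}

Precomposition with a functor of indexing categories cannot increase the category. Neither can passage to a retract.

The orbit $\infty$-category $\Orb_G$ of a compact Lie group has the terminal object $G/G$. Elmendorf's theorem identifies $G$-CW complexes with their fixed-point diagrams \cite{Elmendorf83}, and $X_{\Q}$ is defined by rationalizing that diagram objectwise. If $X$ is admissible and $\X$ is the diagram of $X_{\Q}$, then
\begin{equation}\label{eq:comparison}
 \catG(X)=\cat(\X).
\end{equation}
Indeed, the fixed-point spaces are connected, so every orbit deforms equivariantly to the basepoint. Hence $\cat_G$ is the equivariant sectional category of the path fibration \cite[Section~4]{CG12}. An invariant partition of unity assembles $n+1$ equivariant local sections into an equivariant section of the $(n+1)$-fold join, and the join coordinates reverse this construction; compare \cite{Grant19}. Finally, fixed points commute with path spaces and fibrewise joins.

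Put $\Gamma_n=C^*(G_n\X;\Q)$. For a strict model, the cochains of the fat wedge are the quotient of $A^{\otimes(n+1)}$ by $I^{\otimes(n+1)}$. The Eilenberg--Moore theorem therefore gives
\begin{equation}\label{eq:gamma}
 \Gamma_n\simeq A\otimes_{A^{\otimes(n+1)}}
 \bigl(A^{\otimes(n+1)}/I^{\otimes(n+1)}\bigr).
\end{equation}
In particular, there is a cofibre sequence of $A$-modules
\begin{equation}\label{eq:gamma-fibre}
 I^{\otimes_A(n+1)}\longrightarrow A\longrightarrow\Gamma_n.
\end{equation}
The values of $G_n\X$ are again simply connected rational spaces of finite type. Thus $\cat(\X)\leq n$ exactly when $A\to\Gamma_n$ has an algebra retraction.

\section{Powers of the augmentation ideal}\label{sec:powers}
The results of this section are proved once, for a universal augmented algebra. This makes them valid for diagrams of any shape.

\subsection{The universal augmented algebra}
Let $\Com$ be the operad of nonunital commutative algebras. Let $\R$ be the derived $\infty$-category of right $\Com$-modules in rational chain complexes. An object $M$ has an underlying complex $M(a)$ of $\Sigma_a$-modules in each \emph{arity} $a\geq0$. The tensor product is that of symmetric sequences,
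\[
 (M\otimes M')(a)=\bigoplus_{b+b'=a}
 \operatorname{Ind}_{\Sigma_b\times\Sigma_{b'}}^{\Sigma_a}M(b)\otimes M'(b'),
\]
and its unit $\one$ is $\Q$ in arity zero.

Let $\bA=\one\oplus\Com$. This is an augmented algebra with $\bA(a)=\Q$ for all $a$; its Schur functor is $V\mapsto\Sym V$. Let $\bI^p\subset\bA$ be the ideal formed by the arities $a\geq p$. The use of these modules to define derived powers of an ideal is standard; see \cite{HH13,KP17}.

\begin{lemma}\label{lem:evaluation}
Let $A$ be the cochain algebra of a rational diagram. There is a symmetric monoidal, colimit-preserving functor
\[
 \ev_A:\R\longrightarrow\D^{\C},\qquad M\longmapsto M\circ_{\Com}I,
\]
with $\ev_A(\bA)=A$. On an algebra in $\Alg$, it takes $\bI^p$ to the ordinary $p$th power of the augmentation ideal.
\end{lemma}
\begin{proof}
The strict relative composition product $M\circ_{\Com}I$ is symmetric monoidal in $M$ and preserves sums and mapping cones \cite[Chapters~5--6]{Fresse09}. When $M$ is cofibrant as a symmetric sequence and $I$ is a cofibrant algebra, it preserves quasi-isomorphisms in each variable \cite[Section~15.1]{Fresse09}. Over $\Q$ every symmetric sequence of complexes is cofibrant. The construction therefore descends to both localizations, and we compose it with the diagram $A$. The last assertion is immediate when the underlying graded algebra is free, and it passes to retracts.
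\end{proof}

Being symmetric monoidal and colimit-preserving, $\ev_A$ also preserves relative tensor products and cotangent complexes. We write
\[
 I^p=\ev_A(\bI^p),\qquad\gr^pA=I^p/I^{p+1},\qquad
 \kappa_A^p:I^p\longrightarrow A,
\]
with $I^p=A$ for $p\leq0$. At a single object these can be computed in a minimal Sullivan model. In particular, $I^p$ has cohomology only in degrees at least $2p$. For a strict model, multiplication carries $I^{\otimes(n+1)}$ into $I^{n+1}$. Formula \eqref{eq:gamma} therefore gives a map of $A$-algebras
\begin{equation}\label{eq:gamma-to-quotient}
 \Gamma_n\longrightarrow A/I^{n+1}.
\end{equation}

\subsection{Excess}
In $\R$ we use homological degrees.

\begin{definition}\label{def:excess}
The \emph{excess} of a class in $H_i(M(a))$ is $a-i$. We say that $M$ has excess at least $e$, at most $e$, or exactly $e$ if all its nonzero homology classes do.
\end{definition}

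Excess is additive under tensor products, and the shift $[1]$ lowers it by one.

\begin{lemma}\label{lem:vanishing}
Let $\bB$ be $\bA$ or one of the quotients $\bA/\bI^p$, $p\geq1$. If a $\bB$-module $M$ has excess at least $e$ and a $\bB$-module $M'$ has excess at most $e-1$, then every $\bB$-module map $M\to M'$ is null.
\end{lemma}
\begin{proof}
For a $\Sigma_a$-module $W$, call the free module $\bB\otimes(W\circ\Com)[i]$ a \emph{cell} of arity $a$ and excess $a-i$. It is concentrated in homological degree $i$, vanishes below arity $a$, and equals $W[i]$ in arity $a$. Homotopy classes of maps from it to $M'$ form the group $\Hom_{\Sigma_a}(W,H_i(M'(a)))$.

We construct modules $0=M_{-1}\to M_0\to M_1\to\cdots$ over $M$ such that $M_a\to M$ is an equivalence in arities at most $a$, and $M_a$ is obtained from $M_{a-1}$ by attaching cells of arity $a$ and excess at least $e$. Suppose that $M_{a-1}$ is given. Its cells have arity less than $a$, so its homology in arity $a$ has excess at least $e+1$. The cofibre of $M_{a-1}(a)\to M(a)$ consequently has excess at least $e$. Since $\Q\Sigma_a$ is semisimple, this cofibre is a sum $\bigoplus_iW_i[i]$. Attaching the corresponding cells gives $M_a$.

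Now $M=\colim M_a$. The obstruction to extending a null-homotopy from $M_{a-1}$ to $M_a$ lies in $\prod_i\Hom_{\Sigma_a}(W_i,H_i(M'(a)))$. This group is zero by the hypothesis on $M'$. The successive extensions define a null-homotopy on $M$.
\end{proof}

\begin{lemma}\label{lem:linear}
The object $\one\otimes_{\bA}\bI^p$ has excess exactly $p$.
\end{lemma}
\begin{proof}
The case $p=0$ is trivial. For $p\geq1$, pass to Schur functors. Put $S=\Sym V$ for a finite-dimensional vector space $V$, with maximal ideal $\mathfrak m$. The assertion is the familiar fact that $\Tor_i^S(\Q,\mathfrak m^p)$ has polynomial degree $p+i$. A minimal resolution of $\mathfrak m^p$ shows that the degree is at least $p+i$. The group also equals $\Tor_{i+1}^S(\Q,S/\mathfrak m^p)$, a subquotient of $\Lambda^{i+1}V\otimes S/\mathfrak m^p$. Hence the degree is at most $p+i$.
\end{proof}

\subsection{Factorizations and derivations}
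In the next two statements, $A$ is the cochain algebra of a rational diagram.

\begin{proposition}\label{prop:factorization}
For $p,q\geq0$, the $A$-module map $I^{p+q}\to I^p$ factors through the multiplication $I^{\otimes_Aq}\otimes_AI^p\to I^p$.
\end{proposition}
\begin{proof}
The module $\bI^{p+1}$ has excess at least $p+1$. By \cref{lem:vanishing,lem:linear}, the composite $\bI^{p+1}\to\bI^p\to\one\otimes_{\bA}\bI^p$ is null. Its first map therefore lifts to $\bI^1\otimes_{\bA}\bI^p$. Apply $\ev_A$ and iterate.
\end{proof}

For an $A$-algebra $B$, write $\pi:B\to N=\cofib(A\to B)$ for the projection. The universal derivation of $B$ over $A$ factors through $\pi$ and so defines an $A$-module map
\[
 \delta:N\longrightarrow L_{B/A}
\]
to the cotangent complex. The following proposition is a relative form of the fact that truncated polynomial rings are Golod.

\begin{proposition}[Linear maps are derivations]\label{prop:derivation}
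Let $n\geq1$, and put $B=A/I^{n+1}$ and $B'=A/I^n$. For every $B'$-module $M$ and every $A$-module map $s:N\to M$, there is a $B$-module map $D:L_{B/A}\to M$ with $D\delta\simeq s$.
\end{proposition}
\begin{proof}
It suffices to find a $B'$-linear retraction of the map
\[
 \delta':B'\otimes_AN\longrightarrow B'\otimes_BL_{B/A}
\]
induced by $\delta$. Then $D$ is the composite of $L_{B/A}\to B'\otimes_BL_{B/A}$, the retraction, and the $B'$-linear extension of $s$. By \cref{lem:evaluation}, it is enough to treat the universal case, whose objects we denote by $\bB$, $\bB'$ and $\bN=\bI^{n+1}[1]$. Let $\bC$ be the cofibre of the universal map $\delta'$.

By \cref{lem:linear}, the object $\one\otimes_{\bA}\bN$ has excess exactly $n$. The algebra $\bB'$ has a finite filtration with quotients $\bI^j/\bI^{j+1}$, $0\leq j<n$. These have excess $j$, and $\bB'$ acts on them through its augmentation. It follows that
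\begin{equation}\label{eq:upper-excess}
 \bB'\otimes_{\bA}\bN\quad\text{has excess at most }2n-1.
\end{equation}

Next consider the augmented algebra $\bF=\one\otimes_{\bA}\bB$, whose augmentation ideal is $\bF_+\simeq\one\otimes_{\bA}\bN$. Base change for cotangent complexes identifies $\one\otimes_{\bB'}\delta'$ with the natural map
\[
 \bF_+\longrightarrow\one\otimes_{\bF}L_{\bF}
\]
to the derived indecomposables. The target is computed by the Harrison complex. Its increasing filtration by tensor length starts with $\bF_+$, and the $k$th quotient is a direct summand of $\bF_+^{\otimes k}[k-1]$. For $k\geq2$ this quotient has excess
\[
 kn-(k-1)=(2n-1)+(k-2)(n-1)\geq2n-1.
\]
Thus $\one\otimes_{\bB'}\bC$ has excess at least $2n-1$. The filtration of $\bB'$ used above shows that $\bC$ itself has excess at least $2n-1$.

By \eqref{eq:upper-excess}, the target of the connecting map $\bC\to(\bB'\otimes_{\bA}\bN)[1]$ has excess at most $2n-2$. This map is null by \cref{lem:vanishing}, so $\delta'$ has a retraction.
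\end{proof}

\section{From module retractions to sections}\label{sec:hess}
\subsection{The zero locus of a derivation}
A $B$-module map $D:L_{B/A}\to B$ determines a $B$-algebra map $\Sym_BL_{B/A}\to B$, and the zero map determines another. Their pushout
\[
 Z(D)=B\otimes_{\Sym_BL_{B/A}}B
\]
is the \emph{derived zero locus} of $D$. It is a $B$-algebra.

\begin{lemma}[Nondegenerate zeros]\label{lem:zero-locus}
Let $A$ be the cochain algebra of a rational diagram. Let $B$ be an $A$-algebra such that $N=\cofib(A\to B)$ has objectwise cohomology of finite type, concentrated in degrees at least three. Suppose that $D:L_{B/A}\to B$ satisfies $\pi D\delta\simeq\id_N$. Then $A\to Z(D)$ is an equivalence. In particular, $A\to B$ has an algebra retraction.
\end{lemma}
\begin{proof}
The zero locus is computed objectwise, and equivalences are detected objectwise. We may therefore assume that $\C$ is a point and that $A$ is a minimal Sullivan algebra.

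Choose a minimal relative Sullivan model $B=(A\otimes\Sym W,d)$; see \cite[Section~14]{FHT01}. Its fibre $(\Sym W,\bar d)$ is a minimal Sullivan algebra with reduced cohomology $H^*(\Q\otimes_AN)$. Hence $W$ has finite type and lies in degrees at least three. The cotangent complex is the semifree module of relative K\"ahler differentials, so $D$ is represented by an $A$-linear derivation of $B$ of degree zero commuting with $d$. We keep the name $D$ for it. Resolving the zero map by the cone on the cotangent complex gives
\[
 Z(D)=A\otimes\Sym W\otimes\Sym(sW),\qquad
 d(sw)=Dw-s(dw).
\]
Here $|sw|=|w|-1\geq2$, and $s$ is extended to $B$ as an $A$-linear derivation.

Let $\bar D$ be the induced derivation of $\Sym W$, with linear part $D_1:W\to W$. The hypothesis says that $\bar D$ acts as the identity on the reduced cohomology of $\Sym W$. We claim that all eigenvalues of $D_1$ are positive integers. Suppose that this holds on $W^{<j}$. The subalgebra $\Sym(W^{<j})$ is stable under $\bar d$ and $\bar D$. Filtering it by word length shows that the eigenvalues of $\bar D$ on its augmentation ideal are positive integers. The sequence
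\[
 H^j(\Sym W)\longrightarrow W^j
 \xrightarrow{\ w\mapsto[\bar dw]\ }H^{j+1}\bigl(\Sym(W^{<j})\bigr)
\]
is exact, where the first map takes the linear part of a cocycle. Both maps commute with the operators induced by $\bar D$. The claim follows for $W^j$, and hence in general.

The algebra $\Q\otimes_AZ(D)=\Sym(W\oplus sW)$ has linear differential $sw\mapsto D_1w$. Since $D_1$ is invertible, its complex of generators is acyclic. The word-length filtration is finite in each degree, so its cohomology is $\Q$. Filtering $Z(D)$ by the degree in $A$ now shows that $A\to Z(D)$ is a quasi-isomorphism.

For the original diagram, the required retraction is $B\to Z(D)\simeq A$.
\end{proof}

\subsection{Category and module category}
\begin{theorem}[Hess's theorem for diagrams]\label{thm:hess}
Let $\X$ be a rational diagram with cochain algebra $A$, and let $n\geq0$. The following conditions are equivalent:
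\begin{enumerate}
\item $\cat(\X)\leq n$;
\item $A\to\Gamma_n$ has an $A$-module retraction;
\item the $A$-module map $\kappa_A^{n+1}:I^{n+1}\to A$ is null;
\item $A\to A/I^{n+1}$ has an algebra retraction.
\end{enumerate}
In particular, for every compact Lie group $G$, these conditions characterize the inequality $\catG(X)\leq n$ for admissible $G$-spaces.
\end{theorem}
\begin{proof}
A section gives an algebra retraction of $A\to\Gamma_n$, so (i) implies (ii). Under (ii), the first map of \eqref{eq:gamma-fibre} is null. By \cref{prop:factorization} with $p=0$, the map $\kappa_A^{n+1}$ factors through it, which proves (iii). Composition with \eqref{eq:gamma-to-quotient} shows that (iv) implies (i).

Assume (iii). If $n=0$, then $H^*(I)=0$ at every object and (iv) is clear. Let $n\geq1$, and put $B=A/I^{n+1}$ and $N=I^{n+1}[1]$. The cohomology of $N$ lies in degrees at least $2n+1\geq3$. By (iii), the projection $\pi:B\to N$ has an $A$-linear section $s$.

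Let $t$ be the terminal object of $\C$. The constant $A$-module $\Q$ is the value on $\Q$ of the right adjoint of evaluation at $t$. Homotopy classes of $A$-module maps $N\to\Q$ are therefore dual to $H^0(\Q\otimes_{A(t)}N(t))$, which vanishes. Consequently $s$ lifts to the augmentation ideal $I/I^{n+1}$ of $B$.

This ideal is a module over $A/I^n$. \Cref{prop:derivation} therefore supplies
\[
 D:L_{B/A}\longrightarrow I/I^{n+1}\longrightarrow B,
 \qquad D\delta\simeq s.
\]
Then $\pi D\delta\simeq\id_N$, and \cref{lem:zero-locus} gives (iv). The assertion about $G$-spaces follows from \eqref{eq:comparison}.
\end{proof}

Equivalently,
\begin{equation}\label{eq:sup}
 \cat(\X)=\sup\{p\geq0\mid\kappa_A^p\text{ is not null}\}.
\end{equation}

\section{Products and powers}\label{sec:products}
Let $\X,\Y$ be rational diagrams with cochain algebras $A,A'$ and augmentation ideals $I,I'$. The cochain algebra of $\X\times\Y$ is $A\otimes A'$. For strict models, its augmentation ideal $J$ satisfies
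\begin{equation}\label{eq:product-filtration}
 J^p=\sum_{i+j=p}I^i\otimes(I')^j.
\end{equation}

\subsection{Ganea's conjecture}
If $\cat(\X)\leq a$, there is a module retraction $\rho:A/I^{a+1}\to A$. Call its restriction $\sigma:\gr^aA\to A$ a \emph{symbol} of order $a$. The second part of the next lemma is an algebraic counterpart of the Hopf invariant criterion behind Iwase's examples \cite{Iwase98}.

\begin{lemma}\label{lem:symbol}
Suppose that $\cat(\X)\leq a$ and $\cat(\Y)\leq b$. Then $\cat(\X\times\Y)\leq a+b$. If there are symbols $\sigma,\sigma'$ of orders $a,b$ such that $\sigma\otimes\sigma'$ is null over $A\otimes A'$, then $\cat(\X\times\Y)\leq a+b-1$.
\end{lemma}
\begin{proof}
Put $P=A/I^{a+1}\otimes A'/(I')^{b+1}$. The tensor product $\rho\otimes\rho'$ is a module retraction of $A\otimes A'\to P$. By \eqref{eq:product-filtration}, the latter map factors through $(A\otimes A')/J^{a+b+1}$. This proves the first assertion, by \cref{thm:hess}.

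The same formula gives a map
\[
 (A\otimes A')/J^{a+b}\longrightarrow P/(\gr^aA\otimes\gr^bA')
\]
under $A\otimes A'$. If $\sigma\otimes\sigma'$ is null, then $\rho\otimes\rho'$ factors through its target. Apply \cref{thm:hess} again.
\end{proof}

\begin{theorem}[Equivariant rational Ganea conjecture]\label{thm:ganea}
Let $G$ be a compact Lie group, let $X$ be an admissible $G$-space, and let $Y$ be a simply connected CW complex of finite rational type with trivial action. Then
\[
 \catG(X\times Y)=\catG(X)+\cat(Y_{\Q}).
\]
In particular, $\catG(X\times S^m)=\catG(X)+1$ for every $m\geq2$.
\end{theorem}
\begin{proof}
The upper bound is \cref{lem:symbol}. For the lower bound we use duality, as in \cite{FHL98}. Here $A'$ is a constant diagram, which we regard as a single algebra. Suppose that $\kappa_A^a$ and $\kappa_{A'}^b$ are not null. Their tensor product factors through $\kappa_{A\otimes A'}^{a+b}$. By \eqref{eq:sup}, it suffices to show that this tensor product is not null.

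Let $T$ be the graded dual of $A'$. Finite type gives $A'\simeq T^\vee$, so homotopy classes of maps $(I')^b\to A'$ are linear functionals on $H^0((I')^b\otimes_{A'}T)$. The functional belonging to $\kappa_{A'}^b$ factors through
\[
 g=\kappa_{A'}^b\otimes_{A'}T:(I')^b\otimes_{A'}T\longrightarrow T.
\]
Hence $g$ is nonzero on $H^0$. Choose maps of complexes $u:\Q\to(I')^b\otimes_{A'}T$ and $v:T\to\Q$ with $vgu=\id_{\Q}$.

The functor $-\otimes_{A'}T$ takes $\kappa_A^a\otimes\kappa_{A'}^b$ to the $A$-module map $\kappa_A^a\otimes g$. Since
\[
 (\id\otimes v)(\kappa_A^a\otimes g)(\id\otimes u)=\kappa_A^a,
\]
this map is not null.
\end{proof}

\subsection{Objectwise null maps}
For the rest of the paper, $G$ is finite and $\ell$ is the largest length of a chain $H_0<\cdots<H_\ell$ of subgroups. Now $\Orb_G$ is equivalent to the ordinary category of transitive $G$-sets. We represent algebras and modules by strict diagrams on that category.

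For a transitive $G$-set $O$, let $P(O)$ be the poset of its equivariant quotients, with least element $O$. For an $A$-module $M$, let
\[
 M^\sharp(O)=\bigoplus_{j=0}^{\ell}\
 \prod_{O_0<\cdots<O_j\text{ in }P(O)}M(O_j)[-j]
\]
be the normalized cochain complex computing the homotopy limit of $M$ over $P(O)$. A map $O\to O'$ embeds $P(O')$ in $P(O)$, so $M^\sharp$ is again an $A$-module. The map $M\to M^\sharp$ is a quasi-isomorphism, because $P(O)$ has a least element.

Let $\Fil^jM^\sharp$ be the submodule formed by the chains of length at least $j$. It is all of $M^\sharp$ for $j\leq0$, and zero for $j>\ell$. For an $A'$-module $M'$, the Alexander--Whitney product gives $(A\otimes A')$-linear maps
\begin{equation}\label{eq:cup}
 \Fil^iM^\sharp\otimes\Fil^j(M')^\sharp
 \longrightarrow\Fil^{i+j}(M\otimes M')^\sharp,
\end{equation}
compatible with the maps from $M\otimes M'$.

\begin{lemma}\label{lem:objectwise}
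Maps of $A$-modules have the following properties.
\begin{enumerate}
\item An objectwise null map $M'\to M$ lifts to $\Fil^1M^\sharp$.
\item A composite of $\ell+1$ objectwise null maps is null.
\item An objectwise null map between two modules supported on the same isomorphism class of orbits is null.
\end{enumerate}
\end{lemma}
\begin{proof}
Restriction to the maximal subgroupoid of $\Orb_G$ has a right adjoint, given by $K\mapsto\bigl(O\mapsto\prod_{O_0\in P(O)}K(O_0)\bigr)$. The quotient $\Fil^jM^\sharp/\Fil^{j+1}M^\sharp$ is its value on the module
\[
 K_j(O_0)=\prod_{O_0<\cdots<O_j}M(O_j)[-j].
\]
The automorphism groups of orbits are finite. By averaging, a map of modules over the subgroupoid is null as soon as it is objectwise null. Thus every map into one of these quotients becomes null after precomposition with an objectwise null map.

Taking $j=0$ proves (i). Repeating the argument lifts a composite of $\ell+1$ objectwise null maps to $\Fil^{\ell+1}M^\sharp=0$. This proves (ii), which is a form of Kelly's ghost lemma \cite{Kelly65}. In (iii), each $K_j$ with $j\geq1$ vanishes on the support of $M'$. Hence every map $M'\to\Fil^1M^\sharp$ is null, and we apply (i).
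\end{proof}

\subsection{The category of powers}
\begin{theorem}[Asymptotic product formula]\label{thm:powers}
Let $G$ be finite, let $X$ be an admissible $G$-space, and put $c=c(X)$. For every $k\geq1$,
\[
 kc\leq\catG(X^k)\leq kc+\ell(\ell+1)(c+1).
\]
Consequently $\catG(X^k)/k$ tends to $c$. The equality $\catG(X^k)=k\catG(X)$ holds for all $k$ if and only if $\catG(X)=c$.
\end{theorem}
\begin{proof}
The lower bound follows by evaluating at an orbit and applying \eqref{eq:product}, which is \cref{thm:ganea} for the trivial group. For the upper bound, assume that $c$ is finite and put $e=(\ell+1)(c+1)$.

Every fixed-point space has rational category at most $c$, so $I^{\otimes_A(c+1)}\to A$ is objectwise null. By \cref{prop:factorization}, every map $I^{p+c+1}\to I^p$, $p\geq0$, is objectwise null. \Cref{lem:objectwise} now shows that $\kappa_A^{c+1}$ has a lift $\lambda:I^{c+1}\to\Fil^1A^\sharp$, and that
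\begin{equation}\label{eq:null-transition}
 I^{c+e+1}\longrightarrow I^{c+1}\quad\text{is null}.
\end{equation}

Regard $I^\bullet$ as a tower of modules indexed by the integers. For $k\geq1$, define a tower of $A^{\otimes k}$-modules by
\[
 \Phi_k^p=\Fil^{\lceil(p-kc)/e\rceil}(A^{\otimes k})^\sharp.
\]
We construct a map $I^\bullet\to\Phi_1^\bullet$. For $p\leq c$ use $I^p\to A\to A^\sharp$. For $c<p\leq c+e$ use the restriction of $\lambda$. For $p>c+e$ use zero. A map of towers requires only a homotopy in each consecutive square. There are two squares to check, and they commute by the choice of $\lambda$ and by \eqref{eq:null-transition}. The resulting map is an equivalence for $p\leq0$.

Let $J$ now be the augmentation ideal of $A^{\otimes k}$. By \eqref{eq:product-filtration}, the tower $J^\bullet$ is the $k$-fold convolution product of $I^\bullet$. Since $\lceil x\rceil+\lceil y\rceil\geq\lceil x+y\rceil$, the products \eqref{eq:cup} give maps of towers
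\[
 J^\bullet\simeq(I^\bullet)^{\otimes k}
 \longrightarrow(\Phi_1^\bullet)^{\otimes k}
 \longrightarrow\Phi_k^\bullet.
\]
On colimits as $p\to-\infty$, the composite is the equivalence $A^{\otimes k}\to(A^{\otimes k})^\sharp$. Thus $J^p\to A^{\otimes k}$ factors through $\Phi_k^p$. This module is zero for $p>kc+\ell e$. \Cref{thm:hess} gives $\catG(X^k)\leq kc+\ell e$.

The last assertion follows from these bounds and from the subadditivity in \cref{lem:symbol}.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}
Throughout this section $G$ is finite and nontrivial. We specify $G$-spaces by their fixed-point diagrams. Subscripts on algebra generators are their degrees.

\subsection{The Hopf map as a fixed-point inclusion}\label{ex:hopf}
Let $X_\eta$ be the admissible $G$-space with
\[
 X_\eta^G\simeq S^3,\qquad X_\eta^H\simeq S^2\quad(H\ne G),
\]
obtained by pulling back the Hopf map $S^3\to S^2$ along the functor $\Orb_G\to\{0\to1\}$ that sends only $G/G$ to $1$. Thus $c(X_\eta)=1$.

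\begin{proposition}\label{prop:hopf}
One has $\catG(X_\eta)=2$ and $\catG(X_\eta\times X_\eta)=3$.
\end{proposition}
\begin{proof}
The functor to $\{0\to1\}$ has the section $G/1\to G/G$. Both categories can therefore be computed over the arrow, where a strict model is
\[
 A(0)=\bigl(\Sym(x_2,y_3),\ dy=x^2\bigr)
 \xrightarrow{\ x\mapsto0\ }A(1)=\bigl(\Sym(y_3),0\bigr).
\]
Let $K$ be the kernel. For a module with $M(1)=0$, maps $M\to A$ correspond to maps $M(0)\to K$ over $A(0)$. We also use the following consequence of minimal semifree resolutions. Over a simply connected algebra, every map from a module with cohomology in degrees at least $j$ to one with cohomology in degrees less than $j$ is null.

Here $I(1)^2=0$. The cocycle $x^2\in I(0)^2$ is not a boundary in $K$, since $K^3=0$. Hence $\kappa_A^2$ is not null. The cohomology of $K$ vanishes above degree four, whereas $I(0)^3$ starts in degree six. Hence $\kappa_A^3$ is null.

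For the square, let $K$ be the kernel of $A(0)^{\otimes2}\to A(1)^{\otimes2}$, and use primes for the second factor. Now $J(1)^3=0$. The cocycle $d(yy')\in J(0)^3$ represents the image of $[yy']$ under the connecting map to $H^7(K)$. It is nonzero because $H^6(S^2\times S^2;\Q)=0$. The cohomology of $K$ vanishes above degree seven, whereas $J(0)^4$ starts in degree eight. Both assertions now follow from \eqref{eq:sup}.
\end{proof}

\subsection{A linear action on a sphere}\label{ex:sphere}
Choose an even integer $m\geq\max(2,\ell)$. Let $V=\mathbb R\oplus\mathbb R[G]^{\oplus m}$, with trivial action on the first summand, and let $S^V$ be its one-point compactification.

\begin{theorem}[Failure of Ganea's equality]\label{thm:linear-sphere}
For every nontrivial finite group $G$,
\[
 \catG(S^V)=1,\qquad\catG(X_\eta\times S^V)=\catG(X_\eta)=2.
\]
\end{theorem}
\begin{proof}
The fixed-point space of $H$ is the odd sphere of dimension $1+m[G:H]$. The rationalized diagram is a noncontractible suspension, so it has category one. Let $A'$ be its cochain algebra, and let $\sigma'$ be a symbol of order one.

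At $G/H$, the complex $\gr^1A'$ has one-dimensional cohomology, in degree $1+m[G:H]$. Its nonzero cohomology systems thus lie in degrees that differ by at least $m$. The category of functors from $\Orb_G$ to rational vector spaces has global dimension at most $\ell$ \cite[Proposition~2.5]{Golub26}. The groups $\Ext^j$ with $j\geq m+1$ therefore vanish, and $\gr^1A'$ is the sum of its shifted cohomology systems. Each of these is supported on orbits of one cardinality, and every map between such orbits is invertible. Hence
\begin{equation}\label{eq:sphere-splitting}
 \gr^1A'\simeq\bigoplus_{(H)}T_H,
\end{equation}
where $T_H$ is supported on the isomorphism class of $G/H$.

Let $A$ be the cochain algebra of $X_\eta$, and let $\sigma:\gr^2A\to A$ be any symbol of order two. At each orbit, its source has cohomology in degrees at least four and its target in degrees at most three. So $\sigma$ is objectwise null. By \eqref{eq:sphere-splitting} and \cref{lem:objectwise}(iii), the $A$-module map
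\[
 \sigma\otimes\id:\gr^2A\otimes\gr^1A'\longrightarrow A\otimes\gr^1A'
\]
is null. It is also null over $A\otimes A'$, because $A'$ acts on both sides through its augmentation. The map $\sigma\otimes\sigma'$ factors through it. \Cref{lem:symbol} gives $\catG(X_\eta\times S^V)\leq2$. Equality holds because $X_\eta$ is an equivariant retract of the product.
\end{proof}

Thus triviality of the action on $Y$ cannot be omitted from \cref{thm:ganea}, even when $Y$ is a linear sphere whose fixed-point spheres are all odd-dimensional.

\subsection{A family far from its fixed-point bound}\label{ex:gap}
Suppose that $G$ has two nonconjugate maximal subgroups $H_1,H_2$, as does $C_2\times C_2$. For $n\geq1$, put $E_n=(S^{2n+1}\times S^{2n+1})/S^1$, with the diagonal circle action. Define $X_n$ by
\[
 X_n^G=E_n,\qquad X_n^{H_1}=X_n^{H_2}=\mathbb{CP}^n.
\]
The two structure maps are the projections, automorphisms of orbits act trivially, and the value at every remaining isomorphism class of orbits is a point.

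The sphere bundle $E_n\to\mathbb{CP}^n$ has zero Euler class for dimension reasons. It is therefore rationally a product, and $c(X_n)=n+1$. On the other hand, the homotopy pushout of
\[
 \mathbb{CP}^n\longleftarrow E_n\longrightarrow\mathbb{CP}^n
\]
is $\mathbb{CP}^{2n+1}$, decomposed into tubular neighbourhoods of two complementary projective subspaces. Let $\Y$ be the rationalization of this span. If $\catG(X_n)\leq r$, then $G_r\Y\to\Y$ has a section. The composite
\[
 \colim\Y\longrightarrow\colim G_r\Y\longrightarrow G_r(\colim\Y)
\]
is then a section of the Ganea fibration of $\mathbb{CP}^{2n+1}_{\Q}$. The cup-length of this space forces $r\geq2n+1$. Hence
\[
 \catG(X_n)-c(X_n)\geq n.
\]
By \cref{thm:ganea}, this difference is unchanged after multiplication by a sphere of dimension at least two with trivial action. By \cref{thm:powers}, the categories of the powers of $X_n$ nevertheless grow at the rate $n+1$.

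\end{document}
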